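# Confinement or Continuum? The Origin of Meson Poles for Arbitrary Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In unitarized quark models, an $S$-matrix pole is classified by following it to vanishing quark-pair creation, for one chosen confinement spectrum. We show how to classify poles without making that choice. Given $n$ pole positions in a multichannel amplitude, we reduce the test for a regular continuum pole, exactly, from all compatible spectra to a one-parameter family with at most $n+1$ levels. For one $S$-wave channel, we prove that all poles in an explicit sector are continuum poles, whatever the spectrum, coupling, and pair-creation radius. The dispersive $f_0(500)$ and $K_0^*(700)$ poles lie in this sector. A bound state such as the $D_{s0}^*(2317)$ changes type at exactly one radius, for which we find an optimal upper bound.

**Introduction.** An atomic level in an external field is named after the level it joins when the field is switched off. This works because the unperturbed atom is known. Van Beveren, Kleefeld, and Rupp [1] named meson poles in a similar way, by switching off the strength $\lambda$ of quark-pair creation. A *confinement pole* then returns to a bare $q\bar q$ level, whereas a *continuum pole* becomes infinitely broad. With a harmonic-oscillator spectrum, they found the light scalar mesons to be continuum poles.

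The bare meson spectrum, however, is not observable. One may therefore ask whether such an assignment belongs to the meson or to the spectrum that was put in. Moreover, Ref. [1] observed that a small change of the pair-creation radius interchanges the two lowest $DK$ trajectories. The same crossover is discussed in Refs. [2,3].

Trajectories have since been studied for various towers and vertex functions [4], in Friedrichs-Lee models [5], and for companion poles [6]. Exchange of identity near multiple poles is also well known [5,7]. To our knowledge, these assignments all rest on a specified bare spectrum.

Here, we keep the amplitude of Ref. [1] and leave the confinement spectrum arbitrary. We prove three statements, labelled (A), (B), and (C). None of them requires a trajectory to be computed numerically.

**The scattering amplitude.** We consider two-meson channels with proportional vertex functions, $r_m(n)=c_m\,r(n)$, as in the $K\pi+K\eta+K\eta'$ system of Ref. [1]. For a delta shell of radius $a$, the poles solve $\lambda^2F(E)=1$, where

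$$
F=fL,\qquad f(E)=\sum_n\frac{r(n)^2}{E_n-E},\qquad L(E)=\sum_m 2ia\,c_m^2\,\mu_mp_m\,j_{\ell_m}(p_ma)\,h^{(1)}_{\ell_m}(p_ma). \tag{1}
$$

The kinematics is relativistic [8]. In a channel with meson masses $m_1\ge m_2>0$, we have $\omega_i=\sqrt{p^2+m_i^2}$, $E=\omega_1+\omega_2$, and $\mu=\omega_1\omega_2/E$.

Confinement enters only through $f$. We fix a lower bound $E_*$ for the levels, and call a *spectrum* any member of the Stieltjes class $\mathcal S$,

$$
f(E)=c+\int_{[E_*,\infty)}\frac{d\rho(e)}{e-E},\qquad c\ge0,\quad \rho\ge0,\quad \int\frac{d\rho(e)}{1+|e|}<\infty. \tag{2}
$$

The constant $c$ represents infinitely remote levels.

We work in the lower half-plane $H$ of one Riemann sheet, where $L$ is analytic. We write $\eta=-\mathrm{Im}\,E$, $v=-\arg f$, and $\beta=\arg(E_*-E)\in(0,\pi)$. Three properties will be needed.

- A nonzero analytic function on $H$ belongs to $\mathcal S$ if and only if [9]
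$$0\le v\le\beta. \tag{3}$$
- Formula (2) gives $|f'|\le\int d\rho/|e-E|^2=|\mathrm{Im}f|/\eta$. This is the Schwarz-Pick inequality
$$|f'/f|\le \sin v/\eta. \tag{4}$$
- For large $|E|$ one has $p_m=\pm E/2+O(1/E)$, with signs fixed by the sheet. The asymptotic form of the Hankel functions yields
$$L=-\frac{i}{2a}\,e^{iaE}\Big[\sum\nolimits_{+}(-1)^{\ell_m}c_m^2+O(1/\eta)\Big],$$
where the sum runs over the channels with the plus sign. We assume this sum to be nonzero, as it is on such an unphysical sheet when all $\ell_m$ have the same parity. Cauchy's estimate and (4) then give
$$F'/F=ia+O(1/\eta), \tag{5}$$
uniformly in $\mathrm{Re}\,E$ and in the spectrum.

We absorb the physical value of $\lambda^2$ into $f$. A *trajectory* is then a continuous solution of $\tau F=1$, followed from $\tau=1$ down to $\tau=0$. It can branch only at a multiple pole. A pole is a confinement pole if all its trajectories end on bare levels, and a continuum pole if they all have $\eta\to\infty$. We call a continuum pole *regular* if it stays simple and inside $H$ for $0<\tau\le1$.

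By (5), $dE/d\ln\tau=i/a+O(1/\eta)$. Hence there is a depth $\eta_0$, independent of the spectrum, beyond which every pole is a regular continuum pole whose $\eta$ grows monotonically.

**Spectra compatible with given poles.** Suppose that a pole is known at $P\in H$, so that $f(P)=w\equiv1/L(P)$. The spectra with this property follow from the classical Schur-Nevanlinna step for Stieltjes functions [9]. We derive it in the form we need.

If $w$ lies on the boundary of the sector (3), the maximum principle makes $f$ a constant or a multiple of $1/(E_*-E)$, so $f$ is unique. If $w$ lies inside, the numbers

$$C=\mathrm{Im}\,w/\mathrm{Im}\,P,\qquad d=w/C+\bar P-E_*$$

are real and positive. The solutions are then exactly

$$
f=w+C(E-P)\big[1+(E-\bar P)\,G\big],\qquad G=\frac1{E_*-E+k},\qquad k=\frac d{1+d\chi}, \tag{6}
$$

with arbitrary $\chi\in\mathcal S\cup\{\infty\}$.

To see this, put $d\nu=d\rho/(C|e-P|^2)$ and $\bar e=\int(e-E_*)\,d\nu$. The condition $f(P)=w$ says that $\nu$ is a probability measure and that $c=C(d-\bar e)$. So the solutions correspond to the probability measures with $\bar e\le d$, and the first formula in (6) holds with $G=\int d\nu/(e-E)$.

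Next, the map $g\mapsto g^*=1/[(E_*-E)g]$ replaces $v$ by $\beta-v$, and is thus an involution of $\mathcal S\cup\{\infty\}$. Letting $E\to-\infty$, we see that the constant term of $g^*$ is the inverse total weight of $g$ when $g$ has no constant term, and zero otherwise. Hence $G$ comes from a probability measure exactly when $G^*=1+g$, with $g\in\mathcal S$ free of a constant term. The function $k=1/g^*=1/G-(E_*-E)$ tends to $\bar e$ at $-\infty$. Therefore $\bar e\le d$ means that $g^*=1/d+\chi$, which completes (6).

Now let $n$ distinct poles $P_1,\dots,P_n\in H$ be given, and suppose that more than one spectrum reproduces them. For $E\in H$ other than $P$, formula (6) is an invertible Möbius map from $\chi(E)$ to $f(E)$. After applying it at $P_1$, the remaining conditions thus become conditions on $\chi$. Since the solution is not unique, the step can be repeated. After $n$ steps, all compatible spectra are parametrized by one free function $\chi\in\mathcal S\cup\{\infty\}$.

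We single out the choices

$$
\chi=b\qquad\text{and}\qquad\chi=\frac b{E_*-E},\qquad 0\le b\le\infty. \tag{7}
$$

They join into a closed loop. We denote its parameter by $\xi$, and call the resulting $f_\xi$ the *boundary spectra*. Each step raises the degree by at most one, so $f_\xi$ has at most $n+1$ levels. For $n=1$, it consists of one level and a constant, or of two levels, one of which lies at $E_*$.

**Pole trajectories.** The boundary spectra control the trajectories of all other spectra.

**(A)** *The pole $P_1$ is a regular continuum pole for every spectrum compatible with $P_1,\dots,P_n$ if and only if it is so for every boundary spectrum. In that case, for each $\tau<1$, the positions $E_\xi(\tau)$ of this pole for the boundary spectra form a simple closed curve $J_\tau$. For any other compatible spectrum, exactly one pole lies inside $J_\tau$, and it is the continuation of $P_1$.*

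Only sufficiency needs proof. At each $E\in H$, the values (7) run once around the boundary of the sector (3), on the Riemann sphere. By the maximum principle, any other $\chi$ takes its value strictly inside. Let $f$ be a compatible spectrum which is not a boundary spectrum, and let $G$ and $G_\xi$ refer to the first step (6). Two facts follow.

- For $E\notin\{P_j\}$, the values $f_\xi(E)$ differ from each other and from $f(E)$.
- The values $G_\xi(P_1)$ form a simple closed curve around $G(P_1)$. Indeed, the Möbius map from the free $\chi(P_1)$ to $G(P_1)$ is invertible. It is also finite on the closed sector, because every point of the sector is the value of some admissible $\chi$.

By hypothesis, the poles $E_\xi(\tau)$ are simple, so they depend continuously on $(\xi,\tau)$. They go to $\eta=\infty$ uniformly in $\xi$, since the loop is compact and the motion is monotonic beyond $\eta_0$.

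For $\tau<1$ the curve $J_\tau$ avoids all $P_j$, because $f_\xi L=1$ there. By the first fact, $J_\tau$ is therefore a simple closed curve on which $1-\tau fL\neq0$. Its winding number around $P_1$ does not depend on $\tau$. This number vanishes for small $\tau$, and hence for all $\tau<1$.

At $E=E_\xi(\tau)$, formula (6) gives

$$
1-\tau fL=\tau L\,(f_\xi-f)=\tau CL\,(E-P_1)(E-\bar P_1)\,(G_\xi-G). \tag{8}
$$

The winding number of (8) around zero is also independent of $\tau$. We evaluate it for $\tau$ near 1, where $J_\tau$ is close to $P_1$. The factors $L$, $E-\bar P_1$, and $E-P_1$ contribute nothing. The last factor contributes $\pm1$, by the second fact.

By the argument principle, $1-\tau fL$ has exactly one zero inside $J_\tau$, and this zero is simple. It moves continuously, tends to $P_1$ for $\tau\to1$, and has $\eta\to\infty$ for $\tau\to0$.

It remains to check that $P_1$ itself is simple. As $\tau\to1$, the ratio $(E_\xi-P_1)/(1-\tau)$ tends uniformly to $1/F'_\xi(P_1)$. So the curve $F'_\xi(P_1)$ does not surround zero. But $F'(P_1)$ is a nonconstant affine function of $G(P_1)$, and thus lies inside that curve. Hence $F'(P_1)\ne0$, and (A) is proved.

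**$S$-wave scattering.** From here on we take one $S$-wave channel. The spectrum is discrete, finite or infinite, with $m_1+m_2<E_0<E_1<\dots$ and no finite accumulation point. We write

$$z=ap=x-iy,\qquad L=2\mu\,\varphi(z),\qquad \varphi(z)=e^{iz}\,\frac{\sin z}z .$$

Resonances lie in the quadrant $Q$ given by $x,y>0$. With $E_A^2=m_1^2-m_2^2$, we have $\omega_2=(E-E_A^2/E)/2$. So $Q$ corresponds to the fourth quadrant of $\omega_2$, or to $\mathrm{Re}\,E>0$, $\eta>0$, $|E|>E_A$.

The phase of $F$ is harmonic in $Q$ and equals

$$
\theta=t+\arg\mu-v,\qquad t=\arg\varphi=x+s,\qquad s=\sum_{n\ge1}\alpha_n,\qquad \alpha_n=\arg(n^2\pi^2-z^2)\in(0,\pi). \tag{9}
$$

Here $-\pi/2<\arg\mu<0$, since $1/\mu=1/\omega_1+1/\omega_2$. Equivalently,

$$
\theta=\Psi+\arg(\mu/p)-v,\qquad \Psi=\arg(e^{iz}\sin z)=2x-\tfrac\pi2+\arg(1-e^{-2iz}). \tag{10}
$$

Here $0<\arg(\mu/p)<\pi/2$, since $p/\mu=p/\omega_1+p/\omega_2$. The function $\Psi$ increases with $x$ and equals $\pi/2$ at $x=\pi/2$. We also note that $|\theta-2x|\le2\pi$.

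The trajectories have the following properties.

- *They meet the boundary of $Q$ only on the virtual-state segment* $p=-iq$, $0\le q<m_2$, where $\theta=0$. For $q\ge m_2$, either $F=0$ or $-3\pi/2<\theta<0$. For real $p>0$, $F$ is never finite and positive; it is negative where a level coincides with a zero of $\sin z$. Since $F(-\bar p)=\overline{F(p)}$, we identify mirror poles and keep all trajectories in $\bar Q$.
- *Each trajectory ends on a bare level or has $\eta\to\infty$.* Along it $\theta$ is constant, so $x$ is bounded. If it passes the depth $\eta_0$, it goes to infinity. Otherwise it stays in a compact set, where it can be continued to all $\tau>0$ because $F$ is an open map with isolated preimages. Then $F=1/\tau\to\infty$ forces it to converge to a level.
- *A continuum pole in $Q$ is always regular.* Otherwise its trajectory meets a multiple pole, in $Q$ or on the segment. There the directions of increasing and decreasing $F$ alternate, so the two neighbors of the incoming direction start two different trajectories in $\bar Q$. Both go to infinity with the same $\theta$. They eventually coincide, because by (5) $\theta$ increases with $\mathrm{Re}\,E$ at large $\eta$. They would thus enclose a region with $\theta$ constant on its boundary, contrary to the maximum principle.

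**Broad poles.** For a pole in $Q$ at $E=M-i\Gamma/2$, we define $A=-\arg\omega_2$, that is,

$$
\tan A=\frac{\Gamma}{2M}\;\frac{|E|^2+E_A^2}{|E|^2-E_A^2}. \tag{11}
$$

This quantity contains only the pole position and the meson masses.

**(B)** *A pole with $\tan A\ge3/4$ is a continuum pole for every spectrum, coupling, and radius. For $m_1=m_2$, the same holds when $\tan A\ge1/\sqrt3$, that is, when $\Gamma/M\ge2/\sqrt3\approx1.155$. The latter constant cannot be replaced by any number below $0.98$.*

We work on the ray of constant $A$ that bounds the sector. Case (i) is $m_1=m_2$ with $A=\pi/6$, and case (ii) is $m_1>m_2$ with $\tan A=3/4$. A dot denotes the derivative with respect to $\ln|\omega_2|$ along the ray.

It suffices to show that $\dot\theta>0$ at every pole on the ray. For then $d\ln\omega_2/d\ln(1/\tau)=F/\dot F$ has a negative imaginary part, so trajectories cross the ray only towards larger $A$. A trajectory which starts in the sector then never reaches a bare level, where $A=0$, and so must go to infinity.

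First we bound the contribution of the spectrum. Put $u=\omega_2/\omega_1=u_1-iu_2$ and $\gamma=-\arg(1+u)$. Then $\theta=t-A+\gamma-v$, and

$$\dot E=\omega_2(1+u),\qquad |\omega_2|\sin A=\frac\eta2\Big(1+\frac{E_A^2}{|E|^2}\Big),\qquad \frac{E_A^2}{|E|^2}=\frac{|1-u|}{|1+u|}.$$

Inequality (4) now gives

$$
\dot\theta\ \ge\ \dot t+\dot\gamma-\frac{K}{\sin A}\,\sin v,\qquad K=\frac{|1+u|+|1-u|}2. \tag{12}
$$

In case (i) we have $u=1$, so $K=1$ and $\gamma=\dot\gamma=0$.

In case (ii), $u^2/(1-u^2)=\omega_2^2/E_A^2$ has argument $-2A$. With $\delta=-\arg u\in(0,A)$, the law of sines in the triangle $0,u^2,1$ gives

$$|u|^2=\frac{\sin(2A-2\delta)}{\sin2A}\le1,\qquad |1-u^2|=\frac{\sin2\delta}{\sin 2A}.$$

From these relations we obtain three bounds.

- $K^2=\frac12(1+|u|^2+|1-u^2|)\le\frac12(1+\sec A)=\frac98$.
- Since $\dot u=u-u^3$, we have $\dot\gamma=u_2-2u_1u_2\ge-u_1u_2\ge-\frac14\tan A=-\frac3{16}$.
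- By concavity of $\ln\sin$, we have $u_2^2=|u|^2\sin^2\delta\le\sin^3(2A/3)/\sin2A<0.075$. Together with $u_1\ge\frac43u_2$, this gives $\tan\gamma=u_2/(1+u_1)<0.201$, so $\gamma<0.2$.

Thus $K/\sin A$ equals $2$ in case (i), and is at most $5/(2\sqrt2)<1.77$ in case (ii). In both cases (12) is positive whenever $\dot t>2$. We may therefore assume that $\dot t\le2$.

Next we bound $\dot t$ from below. From $\dot z=z+a^2m_2^2/z$ we get $\dot x\ge x$. Writing $\alpha_n=\arg(n^2\pi^2+a^2m_2^2-a^2\omega_2^2)<\pi-2A$, we find

$$
\dot\alpha_n=\frac{2\sin\alpha_n\sin(\alpha_n+2A)}{\sin2A}=\sin2\alpha_n+2\cot2A\,\sin^2\alpha_n>0.
$$

Hence $x<2$. The relation $\tan\alpha_n=2xy/(n^2\pi^2-x^2+y^2)$ then implies $\sin\alpha_n\le x/\pi$ and $\alpha_n<0.7$.

In both cases $\cot2A\ge7/24$. So $\dot\alpha_n\ge D(\alpha_n)$, where $D(\alpha)=\sin2\alpha+\frac7{12}\sin^2\alpha$. This function increases on $[0,0.7]$, and $D(0.42)=0.8416\ldots$ If some $\alpha_n$ exceeded $0.42$, we would have $x>\pi\sin0.42>1.28$ and $\dot t>1.28+0.84>2$. Thus all $\alpha_n\le0.42$.

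The difference $D(\alpha)-2\alpha$ vanishes at $0$ and is positive at $0.42$. Its derivative, $4\sin\alpha\,(\frac7{24}\cos\alpha-\sin\alpha)$, changes sign only once, from plus to minus. So $D(\alpha)\ge2\alpha$ on $[0,0.42]$, and

$$
\dot t\ge x+2s. \tag{13}
$$

We also need a lower bound on $s$. For $0<x<2$,

$$\frac{\partial s}{\partial y}=\frac x{x^2+y^2}-\frac{\sin x\cos x}{\sin^2x+\sinh^2y}\ge0,$$

because $x\cos x\le\sin x$ and $y^2\sin x\cos x\le x\sinh^2y$. Since $p^2=\omega_2^2-m_2^2$ implies $y\ge x\tan A$, it suffices to estimate $s$ at $y=x\tan A$. There the law of sines gives

$$\frac{|z|^2\sin2A}{n^2\pi^2}=\frac1{\cot\alpha_n+\cot2A}\le\alpha_n,$$

where we used $1/\alpha-\cot\alpha<0.25<\cot 2A$ for $\alpha\le0.7$. Summing over $n$, we obtain

$$
s\ge\tfrac13\,x^2\tan A. \tag{14}
$$

Finally, at a pole $\theta$ is a multiple of $2\pi$. So $V=x+s-A+\gamma$ equals $v$ modulo $2\pi$. As $V>-\pi$ and $0\le v<\pi$, we have $V\ge0$. The tangent to the sine at $\pi/4$ then gives

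$$\sin v=\sin V\le(V+1-\pi/4)/\sqrt2 .$$

We insert this bound, (13), and (14) into (12), using $A=0.6435\ldots$ in case (ii):

$$
\begin{aligned}
\text{(i)}\quad&\dot\theta\ge(2-\sqrt2)\,s-(\sqrt2-1)\,x+\sqrt2\,\big(\tfrac{5\pi}{12}-1\big)\ \ge\ 0.112\,x^2-0.415\,x+0.436,\\
\text{(ii)}\quad&\dot\theta\ge\tfrac34s-\tfrac14x-\tfrac3{16}+\tfrac54\big(A+\tfrac\pi4-1.2\big)\ \ge\ \tfrac3{16}x^2-\tfrac14x+0.098 .
\end{aligned}
$$

Both quadratics have a negative discriminant. This proves the two criteria in (B).

For the last assertion, we take a single level, with $z_0=aE_0/2<\pi/2$, and let the meson masses tend to zero. Formula (10) becomes $\theta=\Psi-\arg(z_0-z)$. Choose $z_1$ with $z_0<z_1<\pi/2$, and consider the path

$$
z_1\ \to\ z_1-iY\ \to\ -iY. \tag{15}
$$

On the vertical part, $\Psi<\pi/2<\arg(z_0-z)$. On the horizontal part, for $Y\to\infty$, we have $\Psi\le2z_1-\pi/2+o(1)$ and $\arg(z_0-z)\to\pi/2$. So $\theta<0$ on the whole path for large $Y$. By continuity, this remains true for small nonzero masses.

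A pole with $\theta=0$ enclosed by (15) cannot cross the path, and is thus a confinement pole. Now $\Psi(1-0.49i)=0.716$. Hence $z=1-0.49i$ is such a pole, at a suitable coupling, for $z_0=1+0.49\cot\Psi=1.563<\pi/2$. It has $\Gamma/M=0.98$.

**Threshold behavior.** We now turn to the crossover of Ref. [1]. For $p=iq$ with $0\le q<m_2$, the factors $f$, $\mu$, and $\varphi=(1-e^{-2aq})/2aq$ are positive and decrease with $q$. So this interval contains one bound state when $F>1$ at threshold, and none otherwise. For decreasing coupling, the bound state passes through threshold and becomes virtual. Its type is therefore independent of the physical coupling. Let $p_0$ be the momentum at the lowest bare level $E_0$.

**(C)** *For every spectrum and every pair of masses, there is one radius $a_c$ such that the bound state is a confinement pole for all $a<a_c$, and a continuum pole for all $a>a_c$. It satisfies*

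$$0<a_c\le\frac{\pi}{2p_0}. \tag{16}$$

*For each pair of masses, $\pi/2$ is the best constant valid for all spectra.*

The proof rests on monotonicity in $a$. At fixed $p\in Q$, formula (9) gives

$$
a\,\frac{\partial\theta}{\partial a}=x+\sum_{n\ge1}\frac{2n^2\pi^2\sin\alpha_n}{|n^2\pi^2-z^2|}>0. \tag{17}
$$

On the virtual-state segment, $\partial\theta/\partial\,\mathrm{Re}\,p=d\ln F/dq$. The part of this derivative that depends on the radius is $a\,[1+\coth aq-1/(aq)]$, which also increases strictly with $a$. At threshold the derivative equals $a$, so $\theta>0$ in a small quarter disc around $p=0$.

Call a radius *large* if the threshold can be joined to the region $x>2\pi$ by a path through $Q$ on which $\theta>0$. By (17), any radius exceeding a large one is large. We define $a_c$ as the infimum of the large radii.

Let $a$ be large. Since $\theta>0$ throughout $x>2\pi$, the path extends to $\mathrm{Re}\,p=+\infty$. It then separates the virtual-state segment from all bare levels. The trajectories of the bound state have $\theta=0$ and cannot cross it. So the bound state is a continuum pole for $a>a_c$.

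Conversely, suppose that at radius $a$ some trajectory of the bound state goes to infinity. It runs down the segment to some $q_1$, with $d\ln F/dq\ge0$, and then enters $Q$. It cannot return to the segment, for it would enclose a region with $\theta=0$ on the boundary.

Now take any $a'>a$. At this radius, (17) gives $\theta>0$ on the part of the old trajectory inside $Q$. Moreover, $\partial\theta/\partial\,\mathrm{Re}\,p>0$ for $0\le q\le q_1$, so $\theta>0$ next to that piece of the segment. The threshold is thus joined to arbitrarily large $\eta$ through points with $\theta>0$. From there, by (5), $\theta$ only grows as $\mathrm{Re}\,E$ increases. Hence every $a'>a$ is large, and $a\ge a_c$. For $a<a_c$, all trajectories therefore end on bare levels.

To see that $a_c>0$, fix a path through $Q$ from a point $p=-iq$ with $q>m_1$ to a real point just above $p_0$, where $v=\pi$. On this path $\arg\mu-v$ has a negative maximum, while $t\to0$ uniformly as $a\to0$. For small $a$ the path has $\theta<0$ and cuts off the threshold, so $a$ is not large.

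For the upper bound, let $\pi/2<ap_0<\pi$. Since $dE/dp=p/\mu$ has a negative imaginary part in $Q$, $\mathrm{Re}\,E$ decreases when $p$ moves downwards. So $\mathrm{Re}\,p\le p_0$ implies $\mathrm{Re}\,E\le E_0$, and hence $v\le\pi/2$. By (10), $\theta>0$ in the whole strip $\pi/2<x<ap_0$.

This strip is joined to the threshold just below the real axis, on which $\theta=x$. It is joined to $x>2\pi$ at large depth, by (5). So $a$ is large, and (16) follows.

Lastly, take a single level at fixed masses, and let $E_0\to\infty$ with $ap_0<\pi/2$ fixed. In units of $1/a$ the masses tend to zero, so the path (15) shows that $a$ is not large. Thus $p_0a_c\to\pi/2$, which completes the proof of (C).

**The scalar mesons.** In Table 1 we evaluate formula (11) for published pole positions, with $m_\pi=139.6$ MeV and $m_K=493.7$ MeV.

| resonance | pole (MeV) | $\tan A$ | required by (B) |
|---|---|---|---|
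| $f_0(500)$ [10] | $441-272i$ | 0.617 | 0.577 |
| $f_0(500)$ [11] | $457-279i$ | 0.611 | 0.577 |
| $K_0^*(700)$ [12] | $658-279i$ | 1.09 | 0.75 |
| $K_0^*(700)$ [13] | $(630\text{–}730)-(260\text{–}340)i$ | $\ge0.78$ | 0.75 |

*Table 1. Criterion (B) for the two lightest scalar mesons. The first three rows are central values of dispersive analyses.*

All entries satisfy the criterion. Hence any elastic amplitude (1) which reproduces one of these poles has it as a continuum pole. No choice of bare levels above threshold, vertex functions, coupling, or radius can connect it to a bare $q\bar q$ state. This includes choices with a bare level at the mass of the resonance itself.

The criterion is sufficient, not necessary. The narrower model poles of Ref. [1], and part of the wide $f_0(500)$ range of Ref. [13], lie outside the sector. For those positions, (A) is the exact test at any given radius.

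For $DK$, the quark masses of Ref. [1] and the oscillator frequency 0.19 GeV [2] give $E_0=2.545$ GeV and $p_0=0.40$ GeV. By (16), $a_c\le0.78$ fm for every tower with this ground state. Within the one-channel amplitude, the $D_{s0}^*(2317)$ changes type exactly once, from confinement to continuum as the radius grows.

**Summary and discussion.** We have shown that the origin of a meson pole can be established without knowing the confinement spectrum. Statement (A) reduces the question exactly to one loop of spectra with few levels. Statement (B) settles it, for the $f_0(500)$ and $K_0^*(700)$, from the pole positions alone. Statement (C) shows that the crossover seen in Ref. [1] occurs for every spectrum above threshold, and only once.

These statements concern the amplitude (1) with $\lambda$ switched off. They are not statements about probabilities of wave-function components. Several points remain open.

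- We proved (B) and (C) for one $S$-wave channel. For more channels or higher waves, (A) applies, but we have no closed form for its outcome.
- Channels with non-proportional vertex functions require matrix-valued $f$, to which the winding argument does not directly extend.
- For equal masses, the best constant for $\Gamma/M$ in (B) lies between $0.98$ and $2/\sqrt3$. We have not determined it.
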